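# A short proof of the Aharoni–Kotlar theorem on Rota's basis conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni and Kotlar proved that if $n$ is odd and the numbers of even and odd reduced Latin squares of order $n$ differ, then any $n$ bases of an $n$-dimensional vector space in characteristic zero have $n-1$ disjoint transversals that are bases. We give a proof in four short paragraphs, using only the fact that an alternating multilinear function of the columns of a square matrix is a multiple of the determinant. The idea is to replace the permanent in their argument by the product of the diagonal entries.

## 1. The theorem and earlier work

A *transversal* of $B_1,\dots,B_n$ consists of one vector from each $B_i$. Rota's basis conjecture [7] says that the multiset union of $n$ bases of an $n$-dimensional vector space can be partitioned into $n$ transversals that are all bases.

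The rows and columns of a Latin square $L$ on $[n]=\{1,\dots,n\}$ are permutations. Its sign $\operatorname{sgn}L$ is the product of the signs of these $2n$ permutations. The square is *reduced* if its first row and first column are both the identity. Put
$$
r(n)=\sum_{L\text{ reduced}}\operatorname{sgn}L .
$$
This is the number of even reduced Latin squares of order $n$ minus the number of odd ones, written $rels(n)-rols(n)$ in [1]. Stones and Wanless [12] conjectured that it is never zero.

**Theorem.** *Let $F$ be a field in which $r(n)\ne0$, and let $B_1,\dots,B_n$ be bases of an $n$-dimensional vector space over $F$. Then their multiset union can be partitioned into $n$ transversals, at least $n-1$ of which are bases.*

For odd $n$ and characteristic zero, this is the main theorem of Aharoni and Kotlar [1, Theorem 3.3]. We omit these two restrictions because our proof does not use them.

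### Earlier work

Huang and Rota [7] and Onn [11] showed that, for even $n$ and characteristic zero, Rota's conjecture follows from the Alon–Tarsi conjecture [3]. The latter says that the signed count of *all* Latin squares of even order $n$ is nonzero. For odd $n>1$ this count vanishes.

Aharoni and Kotlar adapted Onn's argument to odd $n$ by replacing one determinant with a permanent. Their proof has four steps:

1. A sum over pairs of $n$-tuples of permutations is expanded in two ways.
2. A lemma on isotopies, resting on a result of Janssen [8], computes the signed count of Latin squares with any given first row and first column.
3. The sum is regrouped by first row and first column. This gives an identity with right side $(n-1)!\,r(n)\operatorname{per}B_1\prod_{i\ge2}\det B_i$.
4. An induction on submatrices shows that row operations can make $\operatorname{per}B_1$ nonzero.

Expansions like that in step 1 can be avoided by using the uniqueness of the determinant. Malkoun [9] proves Onn's identity in this way, and Bollen and Draisma [4] use a closely related tensor argument. Ercan [5, Lemma 7], [6, Lemma 2.6] uses the same device with the first basis held fixed. In those arguments every transversal is weighted by its determinant, so for $n$ bases in odd dimension $n>1$ the sum vanishes.

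Aharoni and Loebl [2] related the hypothesis $r(n)\neq0$ to the Alon–Tarsi conjecture and obtained the conclusion of the Theorem unconditionally for real bases in odd prime dimension (see the account in [5]). Ercan proved Rota's conjecture in dimension and characteristic $p$ [5]. He also derived it for regular matroids from the Alon–Tarsi conjecture, using a coefficient of a product of linear forms to pass from even to odd rank [6]. For arbitrary matroids, Montgomery and Sauermann [10] obtain $(1-o(1))n$ disjoint transversal bases unconditionally. None of these results is used below.

### What is new

The contribution is the proof, and specifically identity (2) below, which I have not seen elsewhere. We take $B_1$ as the coordinate basis and weight the exceptional transversal by the *product of its diagonal entries*. When the sum is evaluated at identity matrices, its nonzero terms are then exactly the reduced Latin squares, each occurring once and with its own sign.

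Steps 2, 3 and 4 therefore disappear, with nothing needed in their place. For step 1 we use the known device credited above.

## 2. The proof

We use one standard fact. If a function $f$ of an $n\times n$ matrix is linear in each column and vanishes whenever two columns are equal, then
$$
f(A)=f(I)\det A. \tag{1}
$$
Write $d(A)=A_{11}A_{22}\cdots A_{nn}$, and let $e_1,\dots,e_n$ be the columns of $I$.

**Proof of the Theorem.** Use $B_1$ as the coordinate basis, and regard each $B_i$ as a matrix with columns $b_{i,1},\dots,b_{i,n}$. Thus $B_1=I$. Let $\pi=(\pi_1,\dots,\pi_n)$ range over the $n$-tuples of permutations of $[n]$ with $\pi_1=\mathrm{id}$, and put $\operatorname{sgn}\pi=\prod_i\operatorname{sgn}\pi_i$. Each $\pi$ partitions the vectors into $n$ transversals, which we also regard as matrices:
$$
C_j^\pi=\bigl(b_{1,\pi_1(j)},\dots,b_{n,\pi_n(j)}\bigr),\qquad j=1,\dots,n.
$$
We claim that, for $B_1=I$ and arbitrary $n\times n$ matrices $B_2,\dots,B_n$,
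$$
\sum_{\pi}\operatorname{sgn}\pi\;\,d(C_1^\pi)\prod_{j=2}^n\det C_j^\pi
\;=\;r(n)\prod_{i=2}^n\det B_i. \tag{2}
$$

Fix $i\ge2$. Every term on the left is linear in each column of $B_i$, since that column is used exactly once. If $b_{i,s}=b_{i,t}$ with $s\ne t$, then replacing $\pi_i$ by $(s\;t)\circ\pi_i$ reverses $\operatorname{sgn}\pi$ and changes no $C_j^\pi$, so the terms cancel in pairs. By (1), applied to $B_2,\dots,B_n$ in turn, it suffices to prove (2) when every $B_i$ is $I$.

In that case, let $L$ be the array with entries $L_{ij}=\pi_i(j)$. Its rows are permutations, its first row is the identity, and $C_j^\pi=(e_{L_{1j}},\dots,e_{L_{nj}})$. Hence $d(C_1^\pi)$ is $1$ if the first column of $L$ is the identity, and $0$ otherwise. Likewise $\det C_j^\pi$ is the sign of column $j$ if that column is a permutation, and $0$ otherwise. So the term indexed by $\pi$ is $\operatorname{sgn}L$ if $L$ is a reduced Latin square, and $0$ otherwise. The sum is therefore $r(n)$, which proves (2).

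When the $B_i$ are bases, the right side of (2) is nonzero, so some term on the left is nonzero. For that $\pi$, the transversals $C_2^\pi,\dots,C_n^\pi$ are bases. $\qquad\blacksquare$

## 3. Two supplements

The proof of the Theorem is complete. This section records two further uses of the same argument.

### 3.1. The permanent identity

Aharoni and Kotlar state the identity from their step 3 as a separate theorem [1, Theorem 3.2]. Although we did not need it, it also has a short proof.

**Proposition.** *Let $n$ be odd, and let $B_1,\dots,B_n$ be arbitrary $n\times n$ matrices over a field. With $\pi$ and $C_j^\pi$ defined as above,*
$$
\sum_{\pi}\operatorname{sgn}\pi\;\operatorname{per}C_1^\pi\prod_{j=2}^n\det C_j^\pi
=(n-1)!\;r(n)\operatorname{per}B_1\prod_{i=2}^n\det B_i .
$$

**Proof.** As before, (1) reduces the claim to $B_2=\dots=B_n=I$. Both sides are linear in each column of $B_1$, so we may take $B_1=(e_{g(1)},\dots,e_{g(n)})$ for a map $g:[n]\to[n]$. Let $L$ have rows $g,\pi_2,\dots,\pi_n$.

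The term indexed by $\pi$ vanishes unless all columns of $L$ are permutations. If they are, each symbol occurs $n$ times in $L$ and $n-1$ times below the first row, so $g$ is a permutation. Thus if $g$ is not a permutation, the left side is zero. The right side is then zero too, since $B_1$ has a zero row.

If $g$ is a permutation, then $\operatorname{per}B_1=1$. The left side is $\sum\varepsilon(L)$ over the Latin squares with first row $g$, where $\varepsilon(L)$ is the product of the signs of rows $2,\dots,n$ and columns $2,\dots,n$. Renaming the symbols by $g^{-1}$ multiplies $\varepsilon$ by $(\operatorname{sgn}g)^{2(n-1)}=1$, so we may assume $g=\mathrm{id}$.

Every Latin square with first row $\mathrm{id}$ arises from a unique reduced square by a unique permutation $\tau$ of rows $2,\dots,n$. Applying $\tau$ multiplies $\varepsilon$ by $(\operatorname{sgn}\tau)^{n-1}$, which is $1$ because $n$ is odd. Since $\varepsilon=\operatorname{sgn}$ on reduced squares, the sum is $(n-1)!\,r(n)$. $\qquad\blacksquare$

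### 3.2. The partition can be chosen online

The argument of Bollen and Draisma [4] for even dimensions applies to the sum in (2).

**Corollary.** *Under the hypotheses of the Theorem, each $\pi_k$ can be chosen knowing only $B_1,\dots,B_k$, in such a way that $C_2^\pi,\dots,C_n^\pi$ are bases.*

**Proof.** Given $B_1=I,B_2,\dots,B_k$ and $\pi_1,\dots,\pi_k$, let $S_k$ be the left side of (2), summed only over $\pi_{k+1},\dots,\pi_n$ and with $B_{k+1},\dots,B_n$ replaced by $I$. Then $S_1=r(n)\ne0$. For $k\ge2$, the sum $\sum_{\pi_k}S_k$ is multilinear and alternating in the columns of $B_k$, by the same pairing as before. At $B_k=I$ it equals $S_{k-1}$. Hence (1) gives
$$
\sum_{\pi_k}S_k=S_{k-1}\det B_k .
$$
So when $B_k$ arrives, we can choose $\pi_k$ with $S_k\neq0$. At the end, $S_n$ is a single nonzero term of (2). $\qquad\blacksquare$

For odd $n\ge3$ over $\mathbb C$, no online rule can guarantee that all $n$ transversals are bases [4, Theorem 2.3]. In that setting, the number $n-1$ in the Corollary is best possible.

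## References

Theorem numbers refer to the arXiv versions where these are listed.

[1] R. Aharoni and D. Kotlar, *A weak version of Rota's basis conjecture for odd dimensions*, SIAM J. Discrete Math. 28 (2014), 385–393. arXiv:1110.1830.

[2] R. Aharoni and M. Loebl, *The odd case of Rota's bases conjecture*, Adv. Math. 282 (2015), 427–442.

[3] N. Alon and M. Tarsi, *Colorings and orientations of graphs*, Combinatorica 12 (1992), 125–134.

[4] G. P. Bollen and J. Draisma, *An online version of Rota's basis conjecture*, J. Algebraic Combin. 41 (2015), 1001–1012. arXiv:1312.5953.

[5] E. Ercan, *Rota's basis conjecture in dimension and characteristic $p$*, arXiv:2612.11136 (2026).

[6] E. Ercan, *Linear saturation for Rota's basis conjecture in every rank, and two copies in almost every even rank*, arXiv:2612.11180 (2026).

[7] R. Huang and G.-C. Rota, *On the relations of various conjectures on Latin squares and straightening coefficients*, Discrete Math. 128 (1994), 225–236.

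[8] J. C. M. Janssen, *On even and odd Latin squares*, J. Combin. Theory Ser. A 69 (1995), 173–181.

[9] J. Malkoun, *Determinants, choices and combinatorics*, arXiv:1803.09554 (2018).

[10] R. Montgomery and L. Sauermann, *Asymptotically-tight packing and covering with transversal bases in Rota's basis conjecture*, preprint (2025).

[11] S. Onn, *A colorful determinantal identity, a conjecture of Rota, and Latin squares*, Amer. Math. Monthly 104 (1997), 156–159.

[12] D. S. Stones and I. M. Wanless, *How not to prove the Alon–Tarsi conjecture*, Nagoya Math. J. 205 (2012), 1–24.
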